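\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hp}{\mathbf{H}_{\rm phys}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{The full spherically symmetric sector of gravity with dust\\ in terms of Dirac observables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brown--Kucha\v{r} dust turns General Relativity into an unconstrained Hamiltonian system for Dirac observables. In spherical symmetry this system and its modified gravity versions have been solved for vanishing dust momentum density. We remove that restriction, for both signs of the dust energy and for a class of covariant theories that includes General Relativity and regular black hole models. We find canonical coordinates, regular at horizons, in which the physical Hamiltonian is linear, and we sum the series that defines the observables. We then give necessary and sufficient conditions for the dust frame to stay regular. In General Relativity they extend the Hellaby--Lake conditions to all signs of density and mass and to arbitrary momentum density. Among closed or asymptotically flat slices, phantom dust can stay regular only in the Kruskal topology. There we construct solutions that approximate the entire Kruskal spacetime with a uniform relative error, up to the singularities. Finally, whenever the distant shells of an asymptotically flat collapse bounce, the dust frame breaks down in finite time, whatever mechanism causes the bounce.
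\end{abstract}

\section{Introduction}

In a generally covariant theory the value of a field at a coordinate point cannot be measured, and the canonical Hamiltonian generates gauge transformations. The relational formalism \cite{relational} meets both difficulties by using some of the fields as clocks and rods. It works particularly well with the dust of Brown and Kucha\v{r} \cite{BK}, for which the Dirac observables have canonical brackets and a time independent physical Hamiltonian \cite{GHTW}. This comes at a price. The observables are infinite series, the Hamiltonian is a square root, and the dust gravitates and can form caustics. Spherical symmetry is the simplest nonlinear field theory in which these matters can be examined.

That examination was begun by Giesel, Tambornino and Thiemann \cite{GTT}. They used dust of negative energy (phantom dust), set its momentum density to zero, and obtained the Lema\^{\i}tre--Tolman--Bondi (LTB) metrics \cite{LTB}. They argued that the Schwarzschild solution is approached at small density, and they gave a sufficient condition against shell crossing in the marginally bound case.

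Later work has enlarged the class of gravitational theories. LTB sectors of polymerised models were constructed in \cite{GLRSW}. Covariant theories with a prescribed family of static vacuum metrics are available in Lagrangian and in Hamiltonian form \cite{KMT,CR,ZLMY,ZC}, and Ling, Yang, Yu and Zhang \cite{LYYZ} have recently found their general dust solution in the comoving gauge with zero shift. In these treatments the dust momentum density vanishes. This removes the square root from the Hamiltonian, and it leaves only one of the two canonical pairs per shell. On the canonical side, the vacuum theory is known to be integrable \cite{KT,Kuchar}. Kucha\v{r}'s transformation has been carried over to non--rotating dust \cite{VWS}, with momenta that are singular at horizons.

For shell crossing the standard result is that of Hellaby and Lake \cite{HL}, which concerns positive density in General Relativity; see \cite{WA} for a cosmological constant. Sharp thresholds are also known for the Newtonian Euler--Poisson system \cite{BL,CS}. In effective models of quantum gravity the question has been studied one model at a time \cite{FHW,FGR}. Fazzini, Giesel and Rullit \cite{FGR} suggested that shell crossing may be universal in bouncing models and left a general proof open.

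Here we treat the whole spherically symmetric phase space. As covariance leads one to expect, the four--geometries are locally the known ones. What is new is the following.
\begin{itemize}
\item The square root dynamics is integrated for arbitrary momentum density, with its maximal domain, linearising canonical coordinates and closed formulae for the observables (Results \ref{r:sol}--\ref{r:obs}).
\item The Schwarzschild limit of \cite{GTT} becomes an explicit estimate that holds uniformly on the whole Kruskal manifold (Result \ref{r:kruskal}).
\item Breakdown of the dust frame is decided by a necessary and sufficient test, which we evaluate for General Relativity (Results \ref{r:test}--\ref{r:top}).
\item Breakdown in bouncing models is proved for the whole class of theories, for dust that fills an asymptotically flat end (Result \ref{r:bounce}).
\end{itemize}

Section \ref{s:BK} recalls the dust reduction and section \ref{s:sph} introduces the spherically symmetric theories. The equations of motion are derived in section \ref{s:eom} and solved in section \ref{s:sol}. Section \ref{s:limit} treats the Schwarzschild limit and section \ref{s:sing} the singularities. We conclude in section \ref{s:concl}. An appendix checks the solution against the covariant field equations. Each numbered result summarises the derivation that precedes it.

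\section{Brown--Kucha\v{r} dust reduction}\label{s:BK}

We recall what we need from \cite{BK,GHTW}. The dust supplies a clock field $T$ and three fields $S^j$ that label its flow lines. We use the values $\sigma^j$ of $S^j$ as spatial coordinates. Let $Q_{ij}$ be the spatial metric, and let $C$ and $C_j$ be the gravitational parts of the Hamiltonian and diffeomorphism constraints. The total Hamiltonian constraint is equivalent to $P_T+h=0$, where
\begin{equation}
h=\sgn(C)\sqrt{C^2-Q^{ij}C_iC_j}\,.
\end{equation}
We work throughout where the radicand is positive. Phantom dust has $h>0$ and ordinary dust has $h<0$.

Write $F[a]=\int aF$ for a smeared field. The Dirac observable that gives the value of a gravitational quantity $F$ when the clock reads $\tau$ is
\begin{equation}\label{series}
O_F(\tau)=\sum_{n=0}^\infty\frac1{n!}\,\{F,h[a]\}_{(n)}\Big|_{a=\tau-T}\,,
\end{equation}
where the subscript denotes the $n$--fold bracket. The observables of the metric and its momentum are again canonically conjugate. They obey no constraints and evolve with $\Hp=\int h$. We denote them by the same letters as the original fields. The spacetime metric has lapse and shift
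\begin{equation}\label{lapse}
N=C/h\,,\qquad N^i=-Q^{ij}C_j/h\,.
\end{equation}
Smearing functions have compact support, and $\dot F$ at a point means $\{F,h[a]\}$ with $a=1$ near that point. Boundary terms therefore play no role.

\section{Spherical symmetry}\label{s:sph}

We set $G=c=1$ and use the normalisation of \cite{Kuchar}. The spatial metric is $\Lambda^2d\sigma^2+R^2d\Omega^2$ with $\Lambda,R>0$. All fields are smooth, and a prime denotes $\partial_\sigma$. With $P\equiv P_\Lambda$,
\begin{equation}
\{\Lambda(\sigma),P(\tilde\sigma)\}=\{R(\sigma),P_R(\tilde\sigma)\}=\delta(\sigma,\tilde\sigma)\,,\qquad C_\sigma=P_RR'-\Lambda P'\,.
\end{equation}
The bracket $\{F,C_\sigma[\xi]\}$ is the Lie derivative of $F$ along $\xi$. We abbreviate
\begin{equation}
\gamma=R'/\Lambda\,,\qquad z=\gamma^2\,,\qquad D=C_\sigma/\Lambda=\gamma P_R-P'\,.
\end{equation}

A theory is specified by a family of vacuum metrics
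\begin{equation}
ds^2=-\mu^2f\,dt^2+f^{-1}dR^2+R^2d\Omega^2\,,
\end{equation}
with $f(R,M)$ and $\mu(R,M)>0$ smooth on an open set $\mathcal D$, together with smooth functions $M(R,P,z)$ and $v(R,P,z)$ such that
\begin{equation}\label{axioms}
z-v^2=f(R,M)\,,\qquad \partial_PM=-\mu v\,,\qquad \partial_Pv=\tfrac12\mu f_M\,.
\end{equation}
Subscripts $R$ and $M$ on $f$, $\mu$ and functions built from them denote partial derivatives. The gravitational Hamiltonian constraint is
\begin{equation}\label{C}
C=vP_R-\mu^{-1}\big(\Lambda\,\partial_RM+2\gamma'\,\partial_zM\big)\,.
\end{equation}
Constraints of this form are due to \cite{ZLMY,ZC}. We use the version whose structure function is undeformed. General Relativity is the case
\begin{equation}
\mu=1\,,\qquad f=1-\frac{2M}R\,,\qquad v=-\frac PR\,,\qquad M=\frac{P^2}{2R}+\frac R2(1-z)\,,
\end{equation}
for which (\ref{C}) is the ADM constraint used in \cite{GTT}, up to normalisation.

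We call a theory \emph{monotone} if it arises as follows. Suppose that for each $R$ the mass ranges over an interval on which $f_M<0$ and $f$ is unbounded above. Put
\begin{equation}
P=\int_0^v\frac{2\,du}{\mu f_M}\,,
\end{equation}
where the integrand is evaluated at the mass for which $f=z-u^2$. This relation is strictly monotone in $v$. Its inverse, together with $f(R,M)=z-v^2$, solves (\ref{axioms}), and $(R,P,z)\mapsto(R,M,v)$ is a diffeomorphism onto $\mathcal D\times\mathbb R$. General Relativity with any cosmological constant and central charge is monotone. So are the theories with the Hayward and Bardeen vacua,
\begin{equation}\label{HB}
\mu=1\,,\qquad f=1-\frac{2MR^2}{R^3+2M\ell^2}\quad\mbox{or}\quad f=1-\frac{2MR^2}{(R^2+\ell^2)^{3/2}}\,.
\end{equation}
The loop quantum gravity model $f=1-2M/R+4\zeta^2M^2/R^4$ is not monotone but still fits (\ref{axioms}) \cite{ZC}. We assume monotonicity only where we say so.

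Two identities follow from (\ref{axioms}) and (\ref{C}). The $z$--derivative of the first relation in (\ref{axioms}) is $2v\,\partial_zv+f_M\,\partial_zM=1$, so
\begin{equation}\label{jac}
\partial_zM\,\partial_Pv-\partial_PM\,\partial_zv=\mu/2\,.
\end{equation}
The chain rule for $M'$ gives the analogue of Kucha\v{r}'s identity,
\begin{equation}\label{Mprime}
M'=-\mu\,(\gamma C-vD)\,.
\end{equation}

Since $C^2>D^2$, we can define a rapidity $\psi$ by
\begin{equation}\label{psi}
C=h\cosh\psi\,,\qquad D=h\sinh\psi\,.
\end{equation}
The variables adapted to the rest frame of the dust are
\begin{equation}\label{vars}
\begin{aligned}
X&=\Lambda\cosh\psi\,, & V&=v\cosh\psi-\gamma\sinh\psi\,, & Z&=X/\mu\,,\\
w&=\Lambda\sinh\psi=C_\sigma/h\,,\quad & \Gamma&=\gamma\cosh\psi-v\sinh\psi\,,\quad & \E&=\mu\Gamma\,.
\end{aligned}
\end{equation}
From (\ref{Mprime}), from $\gamma=\Gamma\cosh\psi+V\sinh\psi$ and from $\Gamma^2-V^2=\gamma^2-v^2=f$ we obtain
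\begin{equation}\label{rel}
M'=-h\E\,,\qquad R'-wV=\E Z\,,\qquad V^2=U(R,M,\E):=\frac{\E^2}{\mu^2}-f\,.
\end{equation}
By (\ref{lapse}) the spacetime metric is
\begin{equation}\label{metric}
ds^2=-(d\tau+w\,d\sigma)^2+X^2d\sigma^2+R^2d\Omega^2\,,\qquad \Lambda^2=X^2-w^2\,.
\end{equation}
The sector solved in \cite{GTT} is $w=0$, $\E\neq0$ in General Relativity. The functions $E$ and $F$ of that paper are $\E^2-1$ and $2M$.

We will repeatedly use a continuity argument. Our identities relate smooth functions of the fields and of finitely many of their derivatives at one point, that is, of a jet. It suffices to prove them for a dense set of jets, and the jets with $\gamma,v,V,\E\neq0$ are dense. For $\gamma$ this is clear, and for $v$ it follows from (\ref{jac}). For $hV=vC-\gamma D$ and $h\Gamma=\gamma C-vD$ it then follows because $D$ can be varied through $P'$ with $C$, $\gamma$ and $v$ held fixed.

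\section{Equations of motion}\label{s:eom}

We first show that the mass commutes with the Hamiltonian density. Write $\delta F=\{F,M[a]\}$. As $M$ does not contain $P_R$,
\begin{equation}
\delta R=0\,,\qquad \delta\Lambda=-a\mu v\,,\qquad \delta P=\frac{2az}\Lambda\,\partial_zM\,,\qquad \delta z=\frac{2az}\Lambda\,\mu v\,.
\end{equation}
Hence $\delta M=0$, and $\delta v=a\mu z/\Lambda$ by (\ref{jac}). Since $M$ is a scalar, $\delta C_\sigma=-aM'$. For $\gamma\ne0$ we can write (\ref{Mprime}) as
\begin{equation}\label{AB}
C=AC_\sigma+BM'\,,\qquad A=\frac v{R'}\,,\qquad B=-\frac\Lambda{\mu R'}\,.
\end{equation}
Here $\delta A=a\mu\gamma/\Lambda^2$ and $\delta B=aA$. Using (\ref{Mprime}) once more for $\delta D$, we find
\begin{equation}\label{boost}
\delta C=\frac{a\mu\gamma}\Lambda\,D\,,\qquad \delta D=\frac{a\mu\gamma}\Lambda\,C\,.
\end{equation}
Thus the mass generates boosts of the pair $(C,D)$, and these leave $h$ fixed.

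Next we need $\{h,h\}=0$. For General Relativity this is due to \cite{BK}, and we verify it for (\ref{C}). When a density is bracketed with itself, with smearings $a$ and $b$, the terms in $ab$ and $a'b'$ cancel by antisymmetry. No higher derivatives occur below, so it is enough to find the coefficient of $ab'$. By (\ref{AB}) the phase space differential of $C[a]$ is
\begin{equation}
dC[a]=\int\big(aC_\sigma\,dA+aM'\,dB+aA\,dC_\sigma-(aB)'\,dM\big)\,.
\end{equation}
The functions $A$, $B$, $M$ contain neither $P_R$ nor derivatives of $\Lambda$ and $P$, so their mutual brackets involve no derivatives. Moreover $B$ and $M$ are scalars and $A$ has density weight $-1$. The product $ab'$ therefore arises in three ways:
\begin{itemize}
\item the two $dC_\sigma$ terms give $A^2C_\sigma$;
\item the $dA$ term of $C[a]$ with the $dC_\sigma$ term of $C[b]$ gives $-A^2C_\sigma$;
\item all of $C[a]$ with the $dM$ term of $C[b]$ gives $-B\mu\gamma D/\Lambda=D/\Lambda$, by (\ref{boost}).
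\end{itemize}
This yields the Dirac algebra, $\{C[a],C[b]\}=\int(ab'-ba')D/\Lambda$. In $\{C[a],D[b]\}$ the only derivative term is $ab'C/\Lambda$. In $\{D[a],D[b]\}$ the contribution $D/\Lambda$ of $\{C_\sigma,C_\sigma\}$ cancels that of $\{\Lambda,C_\sigma\}$. Since $dh=\cosh\psi\,dC-\sinh\psi\,dD$, the coefficient of $ab'$ in $\{h[a],h[b]\}$ is $\cosh\psi\,(D\cosh\psi-C\sinh\psi)/\Lambda=0$. Altogether, at any two points,
\begin{equation}\label{invol}
\{M,M\}=\{M,h\}=\{h,h\}=0\,.
\end{equation}

It follows that $\E=-M'/h$ also commutes with $M$ and $h$. The remaining brackets with $h$ are
\begin{equation}\label{flow}
\{w,h[a]\}=a'\,,\qquad \{R,h[a]\}=aV\,,\qquad \{V,h[a]\}=\tfrac12aU_R\,.
\end{equation}
The first holds because $h$ has weight one, so that $\{C_\sigma,h[a]\}=ha'$. The second is $\partial h/\partial P_R=V$. The third follows from $V^2=U$ where $V\neq0$, and hence everywhere.

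For $a=1$ we conclude that $M$, $h$, $\E$ and $w$ are constants of motion and that
\begin{equation}\label{Req}
\dot R=V\,,\qquad \ddot R=\tfrac12U_R\,.
\end{equation}
The operator $\partial_\sigma-w\,\partial_\tau$ commutes with $\partial_\tau$. By (\ref{rel}) it maps $R$ to $\E Z$ and $M$ to $-h\E$. We apply it to $V^2=U$ and to (\ref{Req}) and cancel a factor $\E$, with the result
\begin{equation}\label{Zeq}
2V\dot Z=U_RZ+j\,,\qquad 2\ddot Z=U_{RR}Z+j_R\,,\qquad j:=\frac{2\E'}{\mu^2}-hU_M\,.
\end{equation}
By continuity these equations also hold where $\E=0$.

\section{Solving the equations of motion}\label{s:sol}

\subsection{General solution}\label{s:general}

Equations (\ref{Req}) and (\ref{Zeq}) are ordinary differential equations on each shell $\sigma={\rm const}$. Given data at $\tau=0$, let $I_\sigma$ be the maximal interval on which (\ref{Req}) has a solution with $(R,M)\in\mathcal D$. This solution is found from the quadrature $d\tau=\pm dR/\sqrt U$. The second order equation for $Z$ is linear, and its initial values $Z$ and $\{Z,\Hp\}$ are fixed by the data. So $Z$ exists on all of $I_\sigma$. For $\E\neq0$ it equals $(R'-w\dot R)/\E$.

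Let $J_\sigma\subset I_\sigma$ be the largest interval around $0$ on which $X=\mu Z>|w|$. The set
\begin{equation}
\mathcal M=\{(\tau,\sigma):\tau\in J_\sigma\}
\end{equation}
is open. Since $\Lambda^2=X^2-w^2$, no solution can be continued along a shell beyond $\mathcal M$. We now show that in a monotone theory it exists on all of $\mathcal M$.

Suppose first that $\E\neq0$. Take any functions $(R,V,M,h,w)$ with $hM'\ne0$, define $\E$ and $Z$ by the first two relations in (\ref{rel}), and assume $V^2=U$ and $X>|w|$. Then (\ref{vars}) determines $\Lambda$, $\psi$, $\gamma$ and $v$, and these satisfy $\gamma=R'/\Lambda$ and $\gamma^2-v^2=f$. Monotonicity gives a unique $P$. The two equations (\ref{psi}) are linear in $P_R$ with coefficients $(v,\gamma)\neq(0,0)$. They are compatible because their combination $\gamma C-vD=h\Gamma$ holds for every $P_R$ by (\ref{Mprime}). So they determine $P_R$ smoothly.

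The passage from the canonical fields to $(R,V,M,h,w)$ is therefore invertible, and both directions are smooth functions of jets. By section \ref{s:eom} it takes the Hamiltonian vector field to the system (\ref{Req}) with $M,h,w$ constant, and that system preserves $V^2=U$. Its solutions thus give solutions of Hamilton's equations.

To include shells with $\E=0$, we take $Z$ from (\ref{Zeq}) and construct $\Lambda$, $\psi$ and $P$ as before. We read off $P_R$ from the Hamilton equation
\begin{equation}\label{Ldot}
\dot\Lambda=\cosh\psi\;\partial_PC-(\sinh\psi)'\,,
\end{equation}
in which its coefficient $\frac12\mu f_M\cosh\psi$ never vanishes. The resulting fields are smooth on $\mathcal M$. Their derivatives at $(\tau,\sigma)$ depend continuously on a jet of the data at $\sigma$, and $\tau\in J_\sigma$ is an open condition on that jet. Hamilton's equations hold for the dense set of jets with $\E\ne0$, and hence for all jets.

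\begin{result}\label{r:sol}
In every theory (\ref{axioms}), a solution has the metric (\ref{metric}) with $M,h,\E,w$ independent of $\tau$ and with $R$ and $X=\mu Z$ given by (\ref{Req}) and (\ref{Zeq}). It cannot be continued beyond $\mathcal M$. In a monotone theory, all smooth data with $C^2>D^2$ have a unique solution on the whole of $\mathcal M$.
\end{result}

Throats and Kantowski--Sachs type regions, where $\E=0$, are included. The dust density is $\rho=-h/(4\pi R^2X)$, see the appendix. In terms of the time $\tau+\int w\,d\sigma$ the metric takes the comoving form known from \cite{LTB,LYYZ}.

\subsection{Canonical coordinates}

Consider shells with $\E\neq0$ that are not at an equilibrium of (\ref{Req}). Locally there is a smooth function $s(R,V,M,\E)$ with $\dot s=1$, for instance $\int dR/V$ away from turning points. In General Relativity with $M>0$ one can take the proper time counted from $R=0$.

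By (\ref{flow}) we have $\{s,h[a]\}=a$. Where $V\neq0$, $s$ is a function of $R$, $M$, $M'$ and $h$. All of these commute with $M$, so $\{s,M\}=0$. Their only non--zero mutual bracket is $\{R,h\}$, which contains no derivative of the delta function. Antisymmetry then gives $\{s,s\}=0$. Both statements extend to $V=0$ by continuity. Now define
\begin{equation}\label{PM}
P_M=\frac{C_\sigma-hs'}{M'}=\frac{s'-w}{\E}\,.
\end{equation}
The density $hs'$ generates diffeomorphisms of $s$ and $h$ and commutes with $M$. So $C_\sigma-hs'$ commutes with $s$ and $h$ and generates diffeomorphisms of $M$. This gives $\{s,P_M\}=\{h,P_M\}=0$ and $\{M,P_M[a]\}=a$. Finally, $P_M$ has weight one and $C_\sigma=hs'+P_MM'$, so
\begin{equation}
(\xi P_M)'=\{P_M,C_\sigma[\xi]\}=\{P_M,P_M[\xi M']\}+(\xi P_M)'\,,
\end{equation}
where the smearing $\xi M'$ is held fixed. Hence $\{P_M,P_M\}=0$.

The transformation can be inverted. We have $\E=-M'/h$ and $w=s'-\E P_M$, and $s$ locates $(R,V)$ on its orbit. The canonical fields then follow as in section \ref{s:general}. In a non--monotone theory $P$ is determined locally, by (\ref{jac}).

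\begin{result}\label{r:darboux}
Where $M'\neq0$ and the shells are not in equilibrium, $(s,h)$ and $(M,P_M)$ are canonical pairs that form local coordinates on the reduced phase space. In these coordinates
\begin{equation}
\Hp=\int h\,d\sigma\,,\qquad C_\sigma=hs'+P_MM'\,,
\end{equation}
and the evolution is $s\mapsto s+\tau$ with $h$, $M$ and $P_M$ fixed.
\end{result}

We have never divided by $f$, so these coordinates are regular at horizons.

\subsection{Dirac observables in closed form}

We now apply the same formulae to the fields before the reduction. We have $\E Z=R'-wV$ and $\E\dot Z=V'-\frac12wU_R$. When these are bracketed with $h[a]$ by means of (\ref{flow}), the terms in $a'$ cancel. So $h[a]$ acts on $(R,V,Z,\dot Z)$ as $a(\sigma)\,\partial_\tau$. It fixes $M$, $h$ and $\E$, and its flow shifts $w$ by $a'$. Setting $a=\tau-T$ in (\ref{series}) gives the following.

\begin{result}\label{r:obs}
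Let $R(\cdot,\sigma)$ and $X(\cdot,\sigma)$ solve (\ref{Req}) and (\ref{Zeq}) with the gauge dependent fields as initial data. The Dirac observables of the spatial metric are
\begin{equation}
O_R(\tau)=R(\tau-T,\sigma)\,,\qquad O_{\Lambda^2}(\tau)=X(\tau-T,\sigma)^2-(w-T')^2\,.
\end{equation}
\end{result}

The series (\ref{series}) is the Taylor expansion of these expressions. For analytic $f$ and $\mu$ it converges for small $|\tau-T|$, even if the fields are only smooth in $\sigma$.

\section{Schwarzschild limit}\label{s:limit}

In this section the theory is General Relativity. A small dust density need not have a small effect over long times or near a singularity, so we look for a uniform estimate. We start from Novikov's coordinates \cite{MTW}. Models of the same topology with positive density and $w=0$ were studied by Hellaby \cite{Hellaby}.

Let $|\sigma|<\pi/2$, $\E=\sin\sigma$ and $r_0=2/\cos^2\sigma\geq2$. For unit mass, (\ref{Req}) is solved by the function $r(t,\sigma)$ given by
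\begin{equation}
r=r_0\cos^2\eta\,,\qquad t=\sqrt{r_0^3/2}\;(\eta+\sin\eta\cos\eta)\,,\qquad |\eta|<\pi/2\,.
\end{equation}
Since $r/r_0$ depends only on $t/r_0^{3/2}$, we find
\begin{equation}
\begin{gathered}
V=\partial_tr=-\sqrt{2/r_0}\,\tan\eta\,,\qquad W:=r-tV=r_0(1+\eta\tan\eta)\,,\\
x:=\partial_\sigma r/\E=\sqrt{2r_0}\,\big(W+\tfrac12|tV|\big)\,.
\end{gathered}
\end{equation}
The metric $m^2(-dt^2+x^2d\sigma^2+r^2d\Omega^2)$ on this domain is the entire Kruskal spacetime of mass $m$. From $1-|\eta|\le\cos\eta$ we get $|\tan\eta|\leq1+\eta\tan\eta$, and so $|V|\le W/2$. Together with $x\geq\sqrt{2r_0}\,W\geq\sqrt{2r_0^3}$ this gives
\begin{equation}\label{bounds}
x\geq4\,,\qquad r\le W\leq x/2\,,\qquad |V|\leq x/4\,,\qquad |t|\leq\pi x/4\,.
\end{equation}

Now choose smooth functions $h$, $k$ and $w$ of $\sigma$, with $h$ nowhere zero, and put
\begin{equation}\label{family}
M=m-\int_0^\sigma h\sin\tilde\sigma\,d\tilde\sigma\,,\quad \tau_0'=k\sin\sigma-w\,,\quad t=\frac{\tau-\tau_0}M\,,\quad R=M\,r(t,\sigma)\,.
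\end{equation}
Then $M'=-h\E$, $\dot R^2=U$ and (\ref{Req}) hold. Computing $X=(R'-w\dot R)/\E$ at fixed $\tau$, we obtain
\begin{equation}\label{coframe}
X=Mx-hW-kV\,,\qquad d\tau+w\,d\sigma=M\,dt+(k-th)\sin\sigma\,d\sigma\,.
\end{equation}
Suppose that $|h|,|k|\leq\epsilon m$. Then (\ref{bounds}) implies
\begin{equation}
|M-m|\leq\epsilon m\,,\qquad |X-mx|\leq2\epsilon\,mx\,,\qquad |k-th|\leq2\epsilon\,mx\,.
\end{equation}
For $\epsilon\leq1/4$ it follows that $X\geq mx/2\geq2m$. If $|w|<2m$, section \ref{s:general} shows that we have a solution of Hamilton's equations for $\sigma\neq0$. The fields are smooth at $\sigma=0$ by (\ref{coframe}) and (\ref{Ldot}), so the equations hold there too. Finally, $4\pi|\rho|R^3/M=|h|r/X\leq\epsilon$.

\begin{result}\label{r:kruskal}
Let $\epsilon\leq1/4$, $0<|h|\leq\epsilon m$, $|k|\leq\epsilon m$ and $|w|<2m$. Then (\ref{family}) solves the reduced equations on the entire Kruskal manifold, and every shell runs from the past to the future singularity. The matrix that relates its orthonormal coframe to the Novikov coframe of mass $m$ differs from the identity by at most $2\epsilon$ in every entry, at every point. The density obeys $4\pi|\rho|\leq\epsilon M/R^3$ everywhere.
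\end{result}

Counting relabellings of the shells, this family has four free functions, as many as the phase space. For $k=w=\tau_0=0$ the slice $\tau=0$ is time symmetric, with radial metric $dR^2/(1-2M/R)$ and $M={\rm const}+O(R^{-1/2})$ at each end. So the family contains asymptotically flat data.

\section{Discussion of singularities}\label{s:sing}

At a finite end of $I_\sigma$ the motion of the shell itself ends, as at the collapse singularity $R=0$. The dust frame breaks down earlier if $X$ reaches $|w|$. For $w=0$ this is a shell crossing, at which $\rho$ diverges. For $w\neq0$ it is a failure that does not occur in the LTB sector. The metric (\ref{metric}) and the density stay smooth, but the surfaces of constant dust time become null and the lapse $X/\Lambda$ diverges. We call a shell \emph{regular} if neither happens, that is, if $J_\sigma=I_\sigma$.

\subsection{Breakdown of the dust frame}

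Fix a shell and set $y=(X-|w|)/\mu$. Inserting $Z=y+|w|/\mu$ into the first equation of (\ref{Zeq}), and using $\mu^2U=\E^2-\mu^2f$, we obtain
\begin{equation}\label{q}
2V\dot y-U_Ry=q(R):=\frac{2\E'}{\mu^2}-hU_M-|w|\,\frac{(\mu^2f)_R}{\mu^3}\,.
\end{equation}
On the given shell $q$ is a known function of the radius alone. Since $\dot V=U_R/2$,
\begin{equation}\label{mono}
\frac{d}{dR}\,\frac y{|V|}=\frac{q}{2U^{3/2}}\quad\mbox{where }V\neq0\,,\qquad y=-\frac q{U_R}\quad\mbox{at a turning point}.
\end{equation}
Between consecutive zeros of $Vq$ the quotient $y/|V|$ is therefore strictly monotone. It has limits in $[-\infty,\infty]$ at both ends, and it is positive in between exactly when both limits are non--negative.

\begin{result}\label{r:test}
Consider an open subinterval of $I_\sigma$ in which $Vq$ has finitely many zeros. Then $X>|w|$ throughout this interval if and only if $y>0$ at these zeros and the limits of $y/|V|$ at its two ends are non--negative.
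\end{result}

For General Relativity with cosmological constant and charge, $R^3q$ is a polynomial of degree at most four. Apart from turning points and ends, at most four radii have to be tested. A test radius of this kind appears in the Newtonian analysis of Bhatnagar and Liu \cite{BL}.

\subsection{General Relativity}

Here $U=\E^2-1+2M/R$ and $q=2p/R^2$, where
\begin{equation}
p(R)=\E'R^2-hR-|w|M\,.
\end{equation}
By (\ref{mono}) the $R$--derivative of $y/|V|$ is $p/(R^2U^{3/2})$, and $y=p/M$ at a turning point. Unless it is static, which means $M=0$ and $\E^2=1$, a shell sweeps out a range $(R_-,R_+)$ on one or two monotone branches. Regularity fixes the sign of $p$ at both ends of this range.
\begin{itemize}
\item If $R_+$ is finite, it is a turning point and $M>0$. So we need $p(R_+)>0$.
\item If $R_+=\infty$ and $p$ is negative at large $R$, then $p\leq-cR$ there for some $c>0$, because $h\neq0$. As $U$ is bounded, $y/|V|\to-\infty$. So we need $p>0$ at large $R$.
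\item If $M<0$, then $R_-$ is a turning point and we need $p(R_-)<0$.
\item If $M=0$, then $R_-=0$ and $U$ is constant. If $p$ were positive near $0$, we would have $p\geq cR$ and $y/|V|\to-\infty$ as $R\to0$. So we need $p<0$ at small $R$.
\item If $M>0$, then $R_-=0$. Here $p<0$ at small $R$ automatically, unless $w=0$ and $h<0$.
\end{itemize}
A polynomial of degree at most two that passes from negative to positive values on an interval has exactly one zero there. On each branch $y/|V|$ has its minimum at that zero.

For $M>0$ we can express this minimum through the free functions. Each branch meets $R=0$ at some time $\tau_s(\sigma)$, and $\tau-\tau_s=\nu\int_0^RU^{-1/2}dr$ with $\nu=\sgn V$. We apply $\partial_\sigma-w\,\partial_\tau$ and let $R\to0$. The differentiated integrand is $O(r^{1/2})$, so $\E y/|V|\to-\nu(\tau_s'+w)$. It remains to integrate (\ref{mono}) from $R=0$.

\begin{result}\label{r:GR}
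Consider a non--static shell in General Relativity, leaving aside the case in which $M>0$, $h<0$ and $w=0$ all hold. The shell is regular if and only if
\begin{enumerate}
\item[(a)] $p$ is negative at $R_-$ and positive at $R_+$, where for $R_-=0$ or $R_+=\infty$ the sign nearby is meant, and
\item[(b)] $X>|w|$ at the one or two instants at which $R$ equals the unique zero $R_*$ of $p$ in $(R_-,R_+)$.
\end{enumerate}
For $M>0$ and $\E\neq0$, condition (b) says that on each branch
\begin{equation}\label{HLgen}
-\nu\,\frac{\tau_s'+w}{\E}>\int_0^{R_*}\frac{|w|M+hr-\E'r^2}{\sqrt r\,\big[2M+(\E^2-1)r\big]^{3/2}}\,dr\,.
\end{equation}
\end{result}

The case left aside is the one treated by Hellaby and Lake \cite{HL}. There $p(R_+)>0$ makes $p$ positive on the whole range, and (\ref{HLgen}) is replaced by their condition $-\nu\tau_s'/\E\geq0$.

For phantom dust, condition (a) forces $\E'>0$. On a static shell (\ref{Zeq}) gives $j=0$, so that $\E'=h/R>0$ as well. In particular no marginally bound phantom solution has a regular shell. For the solutions $R=[\frac32\sqrt F(\sigma-\tau)]^{2/3}$ of \cite{GTT} the crossing occurs at $\tau=\sigma+2F/F'$. The condition given there moves it to negative times.

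The inequality $\E'>0$ also fixes the topology. It excludes a periodic $\sigma$. At a regular centre, and at an asymptotically flat end with the falloff of \cite{GTT}, we have $|\gamma|\to1$ and $v,\psi\to0$, so $\E$ tends to the sign of $R'$. If both ends of the slice are of these types, $\E$ must increase from $-1$ to $1$. Then $R$ grows towards both ends, and neither is a centre. Moreover $U\geq0$ and $|\E|<1$ give $M>0$. Labelling the shells by $\E=\sin\sigma$, we arrive at (\ref{family}), with $k$ smooth by (\ref{coframe}).

\begin{result}\label{r:top}
Consider phantom dust in General Relativity on a slice that is closed, or whose ends are regular centres or asymptotically flat. If all shells are regular, then the slice is $\mathbb R\times S^2$ with two asymptotically flat ends and the solution has the form (\ref{family}).
\end{result}

\subsection{Bouncing models}

One might hope that a theory without collapse singularities has a complete dust time evolution. Consider any theory (\ref{axioms}) that is asymptotically flat and attractive at large distances. By this we mean that, for $M$ near some $m$ and for $R\geq R_1$, both $f$ and $\mu$ lie between positive constants, $(\mu^2f)_R>0$, and $\mu^2f\to1$ as $R\to\infty$. We assume of the data:
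\begin{enumerate}
\item[(i)] $R\to\infty$, $M\to m$ and $\E\to1$ as $\sigma\to\infty$;
\item[(ii)] each distant shell collapses, that is, it has $\E<1$ or initially $V<0$;
\item[(iii)] each distant shell bounces, that is, its inward motion ends at a simple zero of $U$.
\end{enumerate}
For $R\geq R_1$ the function $\mu^2U=\E^2-\mu^2f$ decreases strictly to $\E^2-1$, and $|V|$ is uniformly bounded. So each distant shell reaches $R_1$ at some positive time, and the first such time tends to infinity with $\sigma$. A shell with $\E\geq1$ escapes after its bounce. A shell with $\E<1$ has a simple outer turning point and moves periodically. In both cases $I_\sigma=\mathbb R$.

Suppose that $J_\sigma\supset[0,\infty)$ for all $\sigma$ beyond some large $\sigma_0$. There are two cases.

In the first case some shell $\sigma_1>\sigma_0$ has $\E\geq1$. Then $R(\tau,\sigma_1)>R_1$ for all $\tau$ beyond some $\tau_1>0$. Wherever $R\geq R_1$ we have $\Gamma>|V|$, because $f>0$, and hence $R'=X\Gamma+wV>0$. Therefore $R(\tau,\sigma)>R_1$ for all $\sigma\geq\sigma_1$ and $\tau>\tau_1$. This contradicts the late arrival of distant shells at $R_1$.

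In the second case $\E<1$ for all $\sigma>\sigma_0$. We use a period argument known from the Euler--Poisson system \cite{CS}. The period $\Pi(\sigma)$ is smooth because the turning points are simple. It is unbounded, so $\Pi'\neq0$ on some shell. Differentiating $R(\tau+n\Pi,\sigma)=R(\tau,\sigma)$ with respect to $\sigma$ gives
\begin{equation}
y(\tau+n\Pi)=y(\tau)-n\,\Pi'\,V(\tau)/\E\,.
\end{equation}
Since $V$ takes both signs, $y$ becomes negative for suitable $\tau$ and large $n$. This is again a contradiction.

\begin{result}\label{r:bounce}
In any asymptotically flat and attractive theory (\ref{axioms}), for either sign of $h$ and any $w$, data satisfying (i)--(iii) contain arbitrarily distant shells on which $X$ reaches $|w|$ at a finite positive time. For $w=0$ these are shell crossings.
\end{result}

For the Hayward and Bardeen models, \cite{FGR} found that marginally bound collapse with decreasing density is free of shell crossings. This does not survive when the dust is bound. For $M>0$ the functions (\ref{HB}) tend to $1$ as $R\to0$ and as $R\to\infty$ and have a single critical point, so every moving shell with $\E^2<1$ bounces. Dust that satisfies (i) with $m>0$ and is asymptotically at rest, $RV^2\to0$, has $\E^2=f+V^2<1$ at large distances. By Result \ref{r:bounce} its frame always breaks down.

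\section{Conclusions}\label{s:concl}

The spherically symmetric sector of the Brown--Kucha\v{r} reduction can be integrated without restricting the dust momentum density. The reason is that the mass function acts on the gravitational constraints by a boost, and so commutes with the square root Hamiltonian. The mechanism is the same in all theories (\ref{axioms}).

The solution shows how far dust can serve as a reference system. In General Relativity it describes a Schwarzschild black hole globally and to any prescribed precision. For phantom dust on closed or asymptotically flat slices, regularity of all shells requires the Kruskal topology, and it excludes the marginally bound solutions. In bouncing theories the dust frame of an asymptotically flat collapse always fails. This proves the universality suggested in \cite{FGR} within the class (\ref{axioms}) and for nowhere vanishing density. The asymmetric bounce studied there lies outside this class.

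We have not included further matter with local degrees of freedom, which would spoil the conservation of $M$. For non--monotone theories we have shown that $\mathcal M$ bounds the domain of a solution, but not that the canonical variables exist on all of it. A quantisation based on Result \ref{r:darboux} would have a linear Hamiltonian. Its main task would be to implement the sign of $h$ and the inequality $X>|w|$, or to continue the evolution past the latter.

\appendix
\section{Covariant analysis}

For a monotone theory, let $M(R,\chi)$ be the solution of $f(R,M)=\chi$, and put $\alpha=4\,\partial_RM/\mu$ and $\beta=4\,\partial_\chi M/\mu$. Then $\alpha=-\beta f_R$ and $\kappa:=\partial_\chi\alpha-\partial_R\beta=\beta\mu_R/\mu$. With $\chi=(\nabla R)^2$, the second order field equations of \cite{CR} on the $(\tau,\sigma)$ plane are
\begin{equation}
\mathcal G_{ab}:=\beta\nabla_a\nabla_bR-g_{ab}\big(\tfrac12\alpha+\beta\,\Box R\big)+\kappa\nabla_aR\nabla_bR=8\pi R^2T_{ab}\,.
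\end{equation}
Einstein's equations are the case $\alpha=2(1-\chi)$, $\beta=-2R$.

The metric (\ref{metric}) has the orthonormal frame $u=\partial_\tau$, $e=X^{-1}(\partial_\sigma-w\,\partial_\tau)$. Since $d\tau+w\,d\sigma$ is closed, $u$ is geodesic and $e$ is parallel along it. Also $u(R)=V$ and $e(R)=\Gamma$, so $\chi=f$. From $\dot\E=0$, (\ref{Req}) and (\ref{rel}) we find
\begin{align}
\mathcal G_{ue}&=\beta\dot\Gamma+\kappa V\Gamma=\beta\dot\E/\mu=0\,,\\
\mathcal G_{ee}&=\beta\dot V-\tfrac12\alpha+\kappa\Gamma^2=\beta\big(\dot V-\tfrac12U_R\big)=0\,,\\
2\Gamma\,\mathcal G_{uu}&=\alpha\Gamma+\beta\,e(\chi)+2V\mathcal G_{ue}=4\,e(M)/\mu=-4h\Gamma/X\,.
\end{align}
Thus $T_{ab}=\rho\,u_au_b$ with $\rho=-h/(4\pi R^2X)$ wherever $\Gamma\neq0$. This tensor is conserved, so the angular equation follows there from the Bianchi identity. The continuity argument of section \ref{s:sph} extends both statements to $\Gamma=0$.

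\end{document}
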